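# Computational Limits for Gromov–Wasserstein Alignment and Graph Isomorphism Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The statistical theory of the Gromov–Wasserstein (GW) distance concerns the global minimum of a nonconvex problem. We determine the exponent of the best factor within which this minimum can be efficiently approximated. For uniform measures on $N$ points, the factor $3N^2$ is attainable in quasi-polynomial time. For every $\delta>0$, attaining $N^{2-\delta}$ would solve the closest vector problem within a polynomial factor, contrary to the basic assumption of lattice cryptography. This holds for all $(p,q)$-GW distances, even between point clouds in dimension $N^\delta$. The same threshold holds for the Gromov–Hausdorff distance, for which the best hardness factor known to us was $3$. Assuming only $\mathsf P\neq\mathsf{NP}$, we rule out the factor $N^{c/\log\log N}$. Finally, we test whether two laws on graphs with $N$ vertices are isomorphic, against alternatives at distance $\varepsilon$. The GW test needs $O(\varepsilon^{-2})$ sampled graphs. Under the lattice assumption, efficient tests need $N^{4-o(1)}\varepsilon^{-2}$ graphs, and $O(N^4\varepsilon^{-2})$ suffice.

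## 1. Introduction

The $(p,q)$-Gromov–Wasserstein distance between metric measure spaces $(\mathcal X_0,\mathsf d_0,\mu_0)$ and $(\mathcal X_1,\mathsf d_1,\mu_1)$ is [Mém11]

$$
\mathsf D_{p,q}=\min_{\pi\in\Pi(\mu_0,\mu_1)}\big\|\mathsf d_0^q(x,x')-\mathsf d_1^q(y,y')\big\|_{L^p(\pi\otimes\pi)},\tag{1}
$$

where $\Pi(\mu_0,\mu_1)$ is the set of couplings. It vanishes exactly on isomorphic pairs, which makes it a natural test statistic for data without common labels or coordinates.

Much is now known about this statistic. Convergence rates were obtained in [ZGMS24, LOW26]. Rioux, Goldfeld and Kato [RGK24a] derived limit laws and used them to test whether two random graph models are isomorphic. The article [RMPG26] extends that program to all finite spaces.

These results concern the global minimum in (1), while implementations use local methods. The test of [RGK24a], for instance, runs a subgradient method from a heuristic initial point, and its authors attribute inflated type 1 errors at small sample sizes to overestimation of the statistic. Under the null hypothesis the statistic is close to zero, so its relative error is what matters. Two questions therefore arise. Within what factor can an efficient algorithm approximate (1)? How many additional samples does an efficient test need?

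### 1.1. Contributions

We show that the approximation threshold is $N^2$ for uniform measures on $N$ points. A rounding algorithm built on graph isomorphism attains $3N^2$ in quasi-polynomial time (Theorem 1).

Our main result is the matching lower bound (Theorem 2). It is hard to distinguish two point clouds whose pairwise distances can all be matched to accuracy $N^{-2+\delta}$ from two clouds for which every coupling has average distortion at least $N^{-\delta}$. The reduction is deterministic and starts from worst-case lattice problems with polynomial approximation factors. Both bounds also hold for the Gromov–Hausdorff distance.

The same reduction gives NP-hardness within $N^{c/\log\log N}$ (Theorem 3). Some assumption beyond $\mathsf P\ne\mathsf{NP}$ is to be expected at the threshold itself. For $p=2$, approximation within $12\sqrt{N\log N}$ is not NP-hard unless the polynomial hierarchy collapses (Proposition 1).

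We then obtain a sharp gap between statistical and computational sample sizes for graph isomorphism testing (Theorem 4). Efficiency costs a factor $N^{4-o(1)}$ in general. For independent edges, the model of [RGK24a], we show that the factor lies between $N^{2-o(1)}$ and $O(N^4)$. We do not determine it in that submodel.

The exponent $2$ comes from a vernier. Place regular polygons with coprime numbers $m,m'$ of vertices on one circle. Their symmetries realize every relative rotation by a multiple of $1/(mm')$ of a turn. Thus about $N$ points can measure an integer of size about $N^2$. We connect many verniers so that a near-isometry must encode a short solution of a linear system over the integers.

### 1.2. Literature Review

Computing (1) is closely related to quadratic assignment [Mém11]. Available methods include gradient schemes for regularized problems [RGK24b, RMPG26, HFV26] and global optimization in low dimension [RKK23]. Dense quadratic assignment can be approximated to constant additive error in quasi-polynomial time [AFK02].

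For the Gromov–Hausdorff distance, approximation within a factor less than $3$ is NP-hard [Sch17, AFN+18], and [AFN+18] gives a polynomial-factor algorithm for trees. Minimizing the number of mismatched pairs between two graphs is NP-hard within every constant factor [AKKV12]. By Lemma 1 below, this transfers to GW distances with finite $p$. Robust graph isomorphism is hard under a random 3XOR hypothesis [OWWZ14]. To our knowledge, neither a polynomial hardness factor nor a matching pair of bounds was known for the GW or Gromov–Hausdorff distance.

Several ingredients come from earlier work. Encoding linear equations in symmetries goes back to Cai, Fürer and Immerman [CFI92]. Torán [Tor04] combined modular addition gadgets with Chinese remaindering. Lemma 1 is a weighted form of an inequality of Pikhurko [Pik10]. Rounding to a randomly shifted grid is standard; see, e.g., [ILPS22]. Proposition 1 adapts the protocol of Goldreich and Goldwasser [GG00]. Lattice assumptions were used for other statistical problems in [BRST21].

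## 2. Background and Preliminary Results

### 2.1. Notation

We write $[N]=\{1,\dots,N\}$, $\mathbb Z_r=\mathbb Z/r\mathbb Z$, and $|u|_p$ for the $\ell_p$ norm of a vector. For an $N\times N$ matrix and a permutation $\sigma$, set

$$
\|\mathbf A\|_p=\Big(N^{-2}\sum_{i,j}|\mathbf A_{ij}|^p\Big)^{1/p},\qquad \mathbf A^\sigma_{ij}=\mathbf A_{\sigma(i)\sigma(j)},
$$

with the usual convention for $p=\infty$. The exponents $p\in[1,\infty]$ and $q>0$ are fixed, and rational when finite. Constants $C$ depend at most on $p$ and $q$.

An algorithm *approximates* a quantity $D$ within $\gamma$ if it returns a number in $[D,\gamma D]$. Quasi-polynomial time means time $\exp((\log\ell)^{O(1)})$ on inputs of length $\ell$.

### 2.2. Gromov–Wasserstein Distances

Let $\mathbf A,\mathbf B$ be symmetric $N\times N$ matrices with zero diagonal. Define

$$
\mathsf D_p(\mathbf A,\mathbf B)=\min_\pi\|\mathbf A_{ii'}-\mathbf B_{jj'}\|_{L^p(\pi\otimes\pi)},\qquad
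\mathsf M_p(\mathbf A,\mathbf B)=\min_\sigma\|\mathbf A-\mathbf B^\sigma\|_p ,
$$

where $\pi$ couples two uniform measures on $[N]$.

For two lists of $N$ points with their empirical measures, (1) equals $\mathsf D_p$ applied to the matrices of $q$-th powers of distances. Algorithms receive these matrices with rational entries. For point clouds with rational coordinates it suffices to compute them to polynomially many bits.

The Gromov–Hausdorff distance $\mathsf{GH}$ is half the minimum, over correspondences $\mathcal C\subset\mathcal X_0\times\mathcal X_1$, of the distortion

$$
\max_{(x,y),(x',y')\in\mathcal C}|\mathsf d_0(x,x')-\mathsf d_1(y,y')|.
$$

A correspondence is a relation that projects onto both factors.

**Lemma 1** (Couplings and permutations). *We have $\mathsf D_p\le\mathsf M_p\le3\mathsf D_p$.*

### 2.3. Graph Isomorphism and Lattice Problems

Graph isomorphism is decidable in quasi-polynomial time [Bab16]. By standard polynomial-time reductions, one can also find an isomorphism between edge-colored complete graphs within this time.

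An instance of $\mathsf{GapCVP}_p(\gamma)$ consists of an integer matrix $\mathbf L$ of full column rank, an integer vector $w$ and an integer $R\ge1$. Its length in bits is denoted by $\ell$. It is a YES instance if $|\mathbf Lz-w|_p\le R$ for some integer vector $z$. It is a NO instance if $|\mathbf Lz-w|_p>\gamma R$ for all such $z$.

For every $p\in[1,\infty]$ there is $c_0>0$ such that this problem is NP-hard with $\gamma=\ell^{c_0/\log\log\ell}$. This is proved in [DKRS03] for $p<\infty$ and in [Din02] for $p=\infty$. Those papers state the factor in terms of the dimension, which is polynomially related to $\ell$ in their instances.

**Assumption 1.** *For every $a>0$, $\mathsf{GapCVP}_\infty(\ell^a)$ has no randomized quasi-polynomial-time algorithm.*

This is the quasi-polynomial form of the conjecture that lattice problems are hard within all polynomial factors [MR09]. The choice of norm is immaterial. The assumption follows from the corresponding hardness of learning with errors for all polynomial modulus-to-noise ratios [Reg09]. All our reductions run in polynomial time. If one only assumes hardness against polynomial time, the lower bounds therefore still hold against polynomial time.

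## 3. Approximating the Gromov–Wasserstein Distance

### 3.1. An algorithm

**Theorem 1** (Approximation within $O(N^2)$). *A deterministic quasi-polynomial-time algorithm finds a permutation $\sigma$ with*

$$
\|\mathbf A-\mathbf B^\sigma\|_\infty\le3N^2\,\mathsf D_1(\mathbf A,\mathbf B).
$$

*It therefore approximates every $\mathsf D_p$ within $3N^2$. For spaces with at most $N$ points, $\mathsf{GH}$ can be approximated within $N^2$ in quasi-polynomial time.*

Both algorithms round the distances and solve exact isomorphism problems; see Section A.2. They run in polynomial time given an oracle for graph isomorphism. Conversely, approximation within any finite factor decides graph isomorphism: give edges length $1$ and non-edges length $2$.

### 3.2. The matching lower bound

**Theorem 2** (Hardness below $N^2$). *For every $\delta>0$ there are $a>0$ and a deterministic polynomial-time reduction from $\mathsf{GapCVP}_\infty(\ell^a)$ with the following properties. It outputs two lists $(x_i)_{i\le N}$, $(y_i)_{i\le N}$ in $\mathbb R^d$, each of diameter at most $1$, with $d\le N^\delta$.*

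1. *For a YES instance, some permutation $\sigma$ satisfies*
$$
\max_{i,j}\Big|\|x_i-x_j\|^q-\|y_{\sigma(i)}-y_{\sigma(j)}\|^q\Big|\le N^{-2+\delta}.
$$
2. *For a NO instance, $\mathsf D_{1,q}\ge N^{-\delta}$ and $\mathsf{GH}\ge N^{-\delta}$.*

The construction is in Section A.3 and the proof is completed in Section A.4. Since $\mathsf D_{p,q}$ is nondecreasing in $p$, Theorems 1 and 2 give the following.

**Corollary 1** (Approximation threshold). *The distances $\mathsf D_{p,q}$ and $\mathsf{GH}$ can be approximated within $O(N^2)$ in quasi-polynomial time. Under Assumption 1, for every $\delta>0$, neither can be approximated within $N^{2-\delta}$ in quasi-polynomial time, even for point clouds in dimension at most $N^\delta$.*

The lower bound covers the quadratic distance $\mathsf D_{2,2}$ of [RGK24a] and, by Lemma 1, the graph matching value $\mathsf M_2$. It also applies to finding a coupling, since the cost of a given coupling is easy to evaluate.

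**Remark 1** (Logarithmic precision). Suppose that $\mathsf{GapCVP}_\infty(2^{\ell^\beta})$ cannot be solved in time $2^{\ell^\beta}$ for some $\beta\in(0,1]$. Then, for some $K$, no polynomial-time algorithm attains the factor $N^2/(\log N)^K$, even in dimension $(\log N)^K$. This is shown in Section A.4.

### 3.3. NP-hardness and its limits

**Theorem 3** (NP-hardness). *For $1\le\gamma\le\ell$, $\mathsf{GapCVP}_p(\gamma)$ reduces in polynomial time to approximating $\mathsf D_{p,q}$ between Euclidean point clouds within $\gamma/C$. For $p=\infty$ the same holds for $\mathsf{GH}$. Consequently, these distances are NP-hard to approximate within $N^{c_1/\log\log N}$ for some $c_1=c_1(p,q)>0$.*

Only a constant is lost in the gap. Hence any polynomial-factor NP-hardness result for $\mathsf{GapCVP}_p$ also transfers to these distances.

**Proposition 1** (A barrier to NP-hardness). *The gap problem for $\mathsf D_2$ with factor $12\sqrt{N\log N}$ is in $\mathsf{coAM}$. It is not NP-hard under many-one reductions unless the polynomial hierarchy collapses.*

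## 4. Testing for Graph Isomorphism

Let $\nu_0,\nu_1$ be laws on simple graphs with vertex set $[N]$, where $N\ge2$. Let $\mathbf\Theta_0,\mathbf\Theta_1$ be their mean adjacency matrices. We observe $n$ graphs from each law, all independent, and test

$$
H_0:\ \nu_1\text{ is a relabelling of }\nu_0
\qquad\text{against}\qquad
H_1:\ \mathsf D_1(\mathbf\Theta_0,\mathbf\Theta_1)\ge\varepsilon .
$$

A test *succeeds* if its error probability is at most $1/3$ for every pair of laws in either hypothesis. Write $\hat{\mathbf\Theta}_0,\hat{\mathbf\Theta}_1$ for the sample means.

**Theorem 4** (Statistical and computational sample sizes).

1. *The test that rejects when $\mathsf D_1(\hat{\mathbf\Theta}_0,\hat{\mathbf\Theta}_1)\ge\varepsilon/2$ succeeds if $n\ge36\,\varepsilon^{-2}$.*
2. *A quasi-polynomial-time test succeeds if $n\ge9N^4\varepsilon^{-2}$.*
3. *Let Assumption 1 hold, fix $\zeta,\delta>0$, and let $\varepsilon=N^{-\zeta}$. No quasi-polynomial-time test succeeds for all large $N$ with $n\le N^{4-\delta}\varepsilon^{-2}$.*
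4. *If the laws are required to have independent edges, statement 3 holds with $N^{2-\delta}$ in place of $N^{4-\delta}$.*

The proof is in Section A.5. For small $\zeta$, about $N^{2\zeta}$ graphs contain enough information to decide the question, but an efficient test needs nearly $N^4$ times as many.

The lower bounds apply to every efficient test, whatever its statistic. They already hold for an exact null hypothesis. The reason is that sampling noise conceals the small distortion in the YES instances of Theorem 2.

## 5. Concluding Remarks

Under Assumption 1, rounding followed by exact graph isomorphism has the optimal exponent, both for approximating the GW distance and for the testing problem above. Efficient methods with better guarantees must therefore use additional structure, such as bounded dimension.

Three questions remain open here. The first is the exact testing exponent for independent edges, which lies in $[2,4]$. The second is whether Theorem 1 extends to arbitrary point masses. The third is how far NP-hardness reaches below the barrier of Proposition 1.

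## Appendix A. Proofs of Main Results

### A.1. Proof of Lemma 1

Permutations induce couplings, so $\mathsf D_p\le\mathsf M_p$.

Let $\pi$ be optimal for $\mathsf D_p$. By Birkhoff's theorem there is a random permutation $\sigma$ such that $(I,\sigma I)\sim\pi$ for an independent uniform index $I$. Take another independent uniform index $I'$. Given these, draw independently $J'$ from the conditional law under $\pi$ of the second coordinate given that the first is $I'$, and $K$ from the conditional law of the first coordinate given that the second is $\sigma I$. Then

$$
\mathbf A_{II'}-\mathbf B_{\sigma I,\sigma I'}
=(\mathbf A_{II'}-\mathbf B_{\sigma I,J'})
+(\mathbf B_{\sigma I,J'}-\mathbf A_{KI'})
+(\mathbf A_{KI'}-\mathbf B_{\sigma I,\sigma I'}).
$$

Given $\sigma$, the triples $(I,\sigma I,K)$ and $(I',\sigma I',J')$ are independent, and both $(K,\sigma I)$ and $(I',J')$ have law $\pi$. Each bracket thus involves two index pairs whose unconditional joint law is $\pi\otimes\pi$. Each has $L^p$ norm $\mathsf D_p$, while the left side has $L^p$ norm at least $\mathsf M_p$. ∎

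### A.2. Proof of Theorem 1

*The GW distance.* First test for an exact isomorphism. If there is none, let $\sigma_*$ attain $\mathsf M_1$ and put

$$
E=\sum_{i<j}|\mathbf A_{ij}-\mathbf B^{\sigma_*}_{ij}|=\tfrac12N^2\mathsf M_1>0.
$$

For a width $\omega>0$ and a shift $\theta\in[0,\omega)$, color an off-diagonal entry $x$ by $\lfloor(x+\theta)/\omega\rfloor$. Two numbers $x,y$ receive different colors for a set of shifts of measure at most $|x-y|$. If $\omega>E$, some shift therefore makes $\sigma_*$ a color-preserving isomorphism. Any color-preserving isomorphism $\sigma$ satisfies $\|\mathbf A-\mathbf B^\sigma\|_\infty<\omega$.

Let $g$ be the least positive difference between entries of the two matrices, so $E\ge g$. Try all widths $2^ig$, $i\ge1$, up to $N^2$ times the range of the entries. One of them lies in $(E,2E]$. For each width, the shifts produce only $O(N^2)$ different colorings, and we try all of them. The best isomorphism found has error at most

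$$
2E=N^2\mathsf M_1\le3N^2\mathsf D_1.
$$

*The Gromov–Hausdorff distance.* The two spaces have at most $N^2$ distinct distance values, including zero. For $\eta\ge0$, sort these values and cut the list at every gap larger than $\eta$. Color each distance by its resulting cluster. A correspondence of distortion at most $\eta$ preserves colors. A color-preserving correspondence has distortion at most $N^2\eta$.

Call two points of one space equivalent if their color rows coincide. Suppose $(x,y)$ and $(\tilde x,\tilde y)$ belong to a color-preserving correspondence. Comparing colors with all its other pairs shows that $x\sim\tilde x$ if and only if $y\sim\tilde y$. The correspondence therefore induces an isomorphism of the colored quotients. Conversely, every such isomorphism lifts to a color-preserving correspondence.

The optimal distortion is a difference of two distance values. Try all such differences as $\eta$, and return the best correspondence found. ∎

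### A.3. The reduction

Throughout, $\ell$ is sufficiently large; instances of bounded length can be solved directly.

#### A.3.1. From lattices to linear systems

**Lemma 2.** *Put $k=6\ell^2$. From an instance of $\mathsf{GapCVP}_p(\gamma)$ one can compute in polynomial time an integer system $\mathbf Hu=b$ with $k$ unknowns, at most $\ell$ equations, and entries bounded by $2^{O(\ell)}$, such that:*

- *for a YES instance, there is an integer solution with $|u|_p\le3k$;*
- *for a NO instance, every integer solution has $|u|_p\ge k\gamma/2$.*

*Proof.* If $|\mathbf Lz-w|_p\le R$, Cramer's rule on a nonsingular square submatrix gives $|z|_\infty\le2^{3\ell}$. Put $s=\lfloor\log_2R\rfloor$. Consider the system

$$
k\Big(\mathbf L\sum_{i=0}^{3\ell}2^iz_i-w\Big)=2^sy+\sum_{i=0}^{s-1}2^ie_i
$$

in the integer vectors $z_i,y,e_i$. There are at most $k$ scalar unknowns. Add unknowns with zero coefficients to obtain exactly $k$.

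For a YES instance, let $z_i$ be the signed binary digits of $z$. Obtain $y$ by rounding $2^{-s}k(\mathbf Lz-w)$ toward zero, and let $e_i$ be the signed digits of the remainder. Then $|y|_p\le2k$, and all other unknowns lie in $\{0,\pm1\}$. Hence $|u|_p\le3k$.

For a NO instance, the left side has norm greater than $k\gamma R$. The right side has norm at most $2^{s+1}|u|_p\le2R|u|_p$. ∎

#### A.3.2. The point clouds

Set $P=\ell^5$ and fix an integer $c$ with $10\le c\le\ell$. Choose $2c+\ell$ distinct primes in $[P,2P]$. Call $2c$ of them *base primes*, $r_1<\dots<r_{2c}$, and the other $\ell$ *auxiliary primes*. Put

$$
m=r_1r_3\cdots r_{2c-1},\qquad m'=r_2r_4\cdots r_{2c},\qquad Q=mm'.
$$

Then $m<m'\le2m$. For an auxiliary prime $r$, put $Q_r=Qr$.

**Blocks.** Both clouds are indexed by the disjoint union $V$ of the following abelian groups, called blocks. The index $i$ ranges over the equations.

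- One *anchor* $\{0\}$.
- For each chosen prime $r$, *registers* $U_{j,r}=\mathbb Z_r$ for $j\in[k]$ and $S_{i,j,r}=\mathbb Z_r$ for $0\le j\le k$.
- For each chosen prime $r$, *adders* $E_{i,j,r}=\mathbb Z_r^2$ for $j\in[k]$.
- *Dials* $D_j=\mathbb Z_m$ and $D_{j,r}=\mathbb Z_{m'r}$, for $j\in[k]$ and auxiliary $r$.

The registers will hold the unknowns and the partial sums of the equations modulo each prime. The number of blocks is $T=O(\ell^4)$, and $\ell\le T\le P$. Number them $G_1,\dots,G_T$.

**Links.** A link joins two blocks and assigns an angle in $\mathbb R/\mathbb Z$ to each of their elements. There are two kinds.

A *rigid link* joins a block $G$ to a register $\mathbb Z_r$. It is specified by a homomorphism $h:G\to\mathbb Z_r$ and offsets $\beta_0,\beta_1\in\mathbb Z_r$. In cloud $\alpha\in\{0,1\}$, the element $g\in G$ has angle $(h(g)+\beta_\alpha-\tfrac14)/r$, and the register element $x$ has angle $x/r$. We use the following rigid links, with zero offsets unless stated otherwise.

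- The adder $E_{i,j,r}$ is linked to $S_{i,j-1,r}$, $U_{j,r}$ and $S_{i,j,r}$. The respective homomorphisms send $(g_1,g_2)$ to $g_1$, $g_2$ and $g_1+\mathbf H_{ij}g_2$.
- The anchor is linked to each $S_{i,0,r}$. It is also linked to each $S_{i,k,r}$, with $\beta_0=0$ and $\beta_1=b_i$.
- Each dial with first index $j$ is linked to $U_{j,r}$ for every prime $r$ dividing its order, by reduction modulo $r$.

A *vernier* joins $D_j$ to $D_{j,r}$ for each $j$ and each auxiliary $r$. Let $\iota:\mathbb Z_m\times\mathbb Z_{m'r}\to\mathbb Z_{Q_r}$ be the Chinese remainder isomorphism. In both clouds, $v\in D_j$ has angle $\iota(v,0)/Q_r$ and $v'\in D_{j,r}$ has angle $-\iota(0,v')/Q_r$.

Two blocks share at most one link.

**Coordinates.** Give each block its own axis and each link its own plane, all mutually orthogonal. The dimension is at most $T^2\le P^2$. Put

$$
\rho_t=10(3T^3+t+2Tt^2)\in[30T^3,60T^3].
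$$

For $s\neq t$, the sum $\rho_s+\rho_t$ determines $s+t$ and $s^2+t^2$, and hence the set $\{s,t\}$. Different such sums differ by at least $10$.

In each plane incident to $G_t$, an element of $G_t$ has as its component the unit vector at its assigned angle. On the axis of $G_t$ it has coordinate $\sqrt{\rho_t-\deg t}$, where $\deg t$ is the number of incident links. Its other coordinates vanish.

Write $W_\alpha(v,v')$ for the squared distance in cloud $\alpha$. For $v\in G_s$, $v'\in G_t$ and $s\ne t$,

$$
W_\alpha(v,v')=\rho_s+\rho_t-2\cos(2\pi\varphi),\tag{2}
$$

where the cosine term is absent if the blocks are not linked, and

$$
\varphi=\frac{x-h(g)-\beta_\alpha+\frac14}{r}\ \ \text{on a rigid link},\qquad
\varphi=\frac{\iota(v,v')}{Q_r}\ \ \text{on a vernier}.\tag{3}
$$

Within one block, squared distances are at most $4T$. They are the same in both clouds and are invariant under translations of that block.

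We will use the following separation property:

$$
\big|\cos\big(2\pi(x+\tfrac14)/r\big)-\cos\big(2\pi(x'+\tfrac14)/r\big)\big|\ge4r^{-2}\qquad(x\ne x'\text{ in }\mathbb Z_r).\tag{4}
$$

To see this, take representatives in $(-r/2,r/2)$. The numbers $a=|x+\frac14|$ and $a'=|x'+\frac14|$ satisfy $\frac12\le|a-a'|\le\frac r2$ and $1\le a+a'\le r-1$. The difference in (4) equals $2\sin(\pi(a+a')/r)\sin(\pi|a-a'|/r)$, which is at least $2\cdot\frac2r\cdot\frac1r$.

**Multiplicities.** Let $L\in[Pm,4Pm]$ be the largest block size. Repeat each element of $G_t$ exactly $\lfloor L/|G_t|\rfloor$ times. This gives two lists of a common length $N$. Their uniform measures induce the same probability measure $\mu$ on $V$. It is uniform within each block, and

$$
\frac1{2T}\le\mu(G_t)\le\frac2T,\qquad
P^c\le N\le4P^2m,\qquad Q\ge\frac{N^2}{16P^4}.\tag{5}
$$

We also regard $W_0,W_1$ as $N\times N$ matrices. The construction takes time polynomial in $N$. Set

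$$
\kappa_p=\frac{(\ell/T^2)^{1/p}}{QP}.
$$

#### A.3.3. Short solutions give near-isometries

**Lemma 3.** *Let $u$ be an integer solution of $\mathbf Hu=b$. There is a permutation $\sigma$ such that $W_1^\sigma=W_0$ except on the verniers. On the vernier with indices $(j,r)$, the matrix $W_1^\sigma$ is obtained from $W_0$ by replacing $\iota$ with $\iota+u_j$. Moreover,*

$$
\|W_0-W_1^\sigma\|_p\le101\,\kappa_p|u|_p .
$$

*Proof.* Put $s_{ij}=\sum_{j'\le j}\mathbf H_{ij'}u_{j'}$. Translate $U_{j,r}$, $D_j$ and $D_{j,r}$ by $u_j$. Translate $S_{i,j,r}$ by $s_{ij}$, and $E_{i,j,r}$ by $(s_{i,j-1},u_j)$. These translations lift to a permutation of the repeated points.

They preserve distances within blocks. Since $s_{i0}=0$ and $s_{ik}=b_i$, they carry the value of $\varphi$ on each rigid link in cloud $0$ to the same value in cloud $1$.

On a vernier, $\iota(v+u_j,v'+u_j)=\iota(v,v')+u_j$. The squared distance changes by at most $4\pi|u_j|/(QP)$. The ordered pairs belonging to one vernier have mass at most $8/T^2$, and there are $\ell$ verniers for each $j$. Summing gives the bound, since $32\pi<101$. ∎

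#### A.3.4. Near-isometries give short solutions

Let $K$ be a Markov kernel on $V$, and let $(v,y),(v',y')$ be independent with law $\mu\otimes K$. Define $\operatorname{dis}_p(K)$ as the $L^p$ norm of

$$
\mathbf 1\{v,v'\text{ lie in different blocks}\}\,\big|W_0(v,v')-W_1(y,y')\big|.
$$

Put $\Delta_p=\inf_K\operatorname{dis}_p(K)$. No constraint is imposed on the law of $y$.

**Lemma 4.** *Let $0<\Gamma\le Q/(2\ell)$. If every integer solution of $\mathbf Hu=b$ has $|u|_p\ge\Gamma$, then*

$$
\Delta_p\ge\min\{P^{-15},\ \kappa_p\Gamma/24\}.
$$

*Proof.* Fix $K$ with $\operatorname{dis}_p(K)\le P^{-15}$. Then also $\operatorname{dis}_1(K)\le P^{-15}$.

*Step 1: a sample with small errors.* Call the union of all blocks other than the dials the *core*. Form a set $\mathcal S$ from the whole core and one uniform element of each dial, chosen independently. Given $\mathcal S$, draw images $f(v)\sim K(v,\cdot)$ independently for $v\in\mathcal S$.

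Let $\mathcal G$ be the event that

$$
|W_0(v,v')-W_1(f(v),f(v'))|<P^{-2}
$$

for all $v,v'\in\mathcal S$ in different blocks.

Each core element, and each entire dial, has $\mu$-mass at least $(8TP^2)^{-1}$. By Markov's inequality, any one pair violates this condition with probability at most

$$
(8TP^2)^2P^2\operatorname{dis}_1(K)\le64P^8\operatorname{dis}_1(K).
$$

Since $|\mathcal S|\le4P^3$, we get $\mathbb P(\mathcal G^c)\le1024/P\le1/12$.

*Step 2: on $\mathcal G$, the map $f$ acts by translations.* Let $v\in G_s$ and $v'\in G_t$ belong to $\mathcal S$, with $s\ne t$. Their images cannot lie in one block, where squared distances are at most $4T$. By (2) and the separation of the sums $\rho_s+\rho_t$, the unordered pair of image blocks is $\{G_s,G_t\}$. Applying this with two different values of $t$ shows that $f(v)\in G_s$.

Now consider a rigid link. Let $g\in\mathcal S$ lie in its source block, and let $x$ be any element of its register. By (2)–(4), unequal values of $\varphi$ change the squared distance by at least $2P^{-2}$. Therefore

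$$
f(x)-x=h(f(g)-g)+\beta_1-\beta_0.\tag{6}
$$

The right side does not depend on $x$, so $f$ translates every register. Let $\xi_{j,r}$ be the translation of $U_{j,r}$, and let $\eta_{i,j,r}$ be that of $S_{i,j,r}$. Applying (6) to the adders and the anchor gives

$$
\eta_{i,j,r}=\eta_{i,j-1,r}+\mathbf H_{ij}\xi_{j,r},\qquad \eta_{i,0,r}=0,\qquad\eta_{i,k,r}=b_i .
$$

Hence

$$
\sum_j\mathbf H_{ij}\xi_{j,r}\equiv b_i\pmod r\qquad\text{for every }i\text{ and every chosen prime }r.\tag{7}
$$

For auxiliary $r$, let $u_{j,r}$ be the integer in $(-Q_r/2,Q_r/2)$ congruent to $\xi_{j,r'}$ modulo each prime $r'$ dividing $Q_r$. These integers depend only on the images of the core. By (6), $f$ moves the sampled elements of $D_j$ and $D_{j,r}$ by $u_{j,r}$. If $\iota$ is the Chinese remainder value of that sampled pair, its error is

$$
e_{j,r}=4\,\Big|\sin\frac{\pi u_{j,r}}{Q_r}\Big|\,\Big|\sin\frac{\pi(2\iota+u_{j,r})}{Q_r}\Big|.\tag{8}
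$$

*Step 3: the translations are large.* We claim that (7) implies

$$
\big|(u_{j,r})_{j,r}\big|_p\ge\ell^{1/p}\,\Gamma.\tag{9}
$$

This is immediate if some $|u_{j,r}|\ge Q/2\ge\ell\Gamma$.

Otherwise, for fixed $j$, the integers $u_{j,r}$ are congruent modulo $Q$ and lie in $(-Q/2,Q/2)$. They thus have a common value $u_j$. By (7), every entry of $\mathbf Hu-b$ is divisible by the product of all chosen primes, which is at least $QP^\ell$. These entries have absolute value at most $2^{O(\ell)}Q<QP^\ell$. So $\mathbf Hu=b$, and $|u|_p\ge\Gamma$. This proves (9).

*Step 4: the verniers detect them.* Condition on the images of the core. With probability at least $1/2$, the conditional probability of $\mathcal G$ is at least $5/6$. Fix such images. They determine the $u_{j,r}$, and (9) holds.

For each vernier, $\iota$ is still uniform on $\mathbb Z_{Q_r}$. The square of the last factor in (8) has mean $1/2$, so that factor is at least $1/2$ with probability at least $1/3$. Intersecting with $\mathcal G$, we find that with conditional probability at least $1/6$ the error of the sampled pair satisfies

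$$
e_{j,r}\ge\frac{4|u_{j,r}|}{Q_r}\ge\frac{2|u_{j,r}|}{QP}.
$$

For $p<\infty$, (5) and (9) now give

$$
\operatorname{dis}_p(K)^p\ge\frac1{4T^2}\sum_{j,r}\mathbb E\,e_{j,r}^p
\ge\frac{\ell}{48T^2}\Big(\frac{2\Gamma}{QP}\Big)^p .
$$

Thus $\operatorname{dis}_p(K)\ge\kappa_p\Gamma/24$. For $p=\infty$, some vernier has error at least $2\Gamma/(QP)$ with positive probability, and the same bound follows. ∎

### A.4. Proofs for Sections 3.2 and 3.3

Scale both clouds by $(130T^3)^{-1/2}$. Squared distances are then at most $1$, and they lie in $[1/3,1]$ between different blocks. For $x\in[1/3,1]$ and $y\in[0,1]$,

$$
C^{-1}|x-y|\le|x^{q/2}-y^{q/2}|\le C|x-y|.
$$

Every coupling of the lists induces a Markov kernel on $V$. Every correspondence contains the graph of a map. Consequently,

$$
\mathsf D_{p,q}\ge\frac{\Delta_p}{CT^3},\qquad
\mathsf{GH}\ge\frac{\Delta_\infty}{CT^3},\qquad
\mathsf M_1(W_0,W_1)\ge\Delta_1 .\tag{10}
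$$

In the other direction, the permutation of Lemma 3 distorts the $q$-th powers of the scaled distances by at most

$$
CT^{-3}\kappa_p|u|_p\quad\text{in }L^p.\tag{11}
$$

The case $p=\infty$, $q=1$ of (11) also bounds $\mathsf{GH}$.

We output coordinates rounded to accuracy $2^{-N}$. The resulting errors are exponentially small, whereas all thresholds below are inverse polynomial in $N$. A further perturbation of this size makes the repeated points distinct, if desired.

**Proof of Theorem 2.** Start from $\mathsf{GapCVP}_\infty(\gamma)$ with $\gamma\ge(2P)^{2c}\ge Q$.

For a YES instance, Lemma 2 gives a solution with $|u|_\infty\le3k\le3P$. By (5) and (11), the maximal distortion is at most

$$
C/Q\le P^5/N^2.
$$

For a NO instance, every solution has $|u|_1\ge|u|_\infty\ge Q/(2\ell)$. Apply Lemma 4 with $p=1$ and $\Gamma=Q/(2\ell)$. Since $\kappa_1\Gamma/24=1/(48T^2P)\ge P^{-15}$, we obtain

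$$
\Delta_1\ge P^{-15}.\tag{12}
$$

By (10) and $\Delta_\infty\ge\Delta_1$, both $\mathsf D_{1,q}$ and $\mathsf{GH}$ are at least $P^{-19}$.

Choose a constant $c\ge\max\{10,19/\delta\}$ and put $a=11c$. Then $\ell^a\ge(2P)^{2c}$, and $N$ is polynomial in $\ell$. Since $P\le N^{1/c}$ and the dimension is at most $P^2$, all the assertions follow. ∎

For Remark 1, take $c=\lceil\ell^{\beta/2}\rceil$ instead. Both $(2P)^{2c}$ and any fixed polynomial in $N$ are then at most $2^{\ell^\beta}$ for large $\ell$. Also $P\le(\log N)^{10/\beta}$. The gap obtained above is $N^2/P^{24}$, in dimension at most $P^2$.

**Proof of Theorem 3.** Take $c=10$ and $\Gamma=k\gamma/2\le P^2$. Since $Q\ge P^{20}$, we have $\Gamma\le Q/(2\ell)$ and $\kappa_p\Gamma\le P^{-15}$.

For a YES instance, (11) gives $\mathsf D_{p,q}\le CT^{-3}\kappa_pk$. For a NO instance, Lemma 4 and (10) give $\mathsf D_{p,q}\ge C^{-1}T^{-3}\kappa_pk\gamma$. With $p=\infty$, the same estimates hold for $\mathsf{GH}$. Since $\ell\le N\le\ell^{O(1)}$, the last assertion follows from [DKRS03, Din02]. ∎

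**Proof of Proposition 1.** Write the two thresholds as $\tau/(3N)$ and $4\tau\sqrt{N\log N}/N$. By Lemma 1, the Frobenius distance between the permutation orbits of $\mathbf A$ and $\mathbf B$ is at most $\tau$ in the near case. It is at least $4\tau\sqrt{N\log N}$ in the far case.

The verifier secretly chooses one of the two matrices and applies a uniform permutation. It adds independent $\mathcal N(0,\tau^2)$ noise to the entries, and sends the result to the prover. The prover must name the chosen matrix.

In the near case, the two possible message laws have total variation distance at most $1/2$. No prover then succeeds with probability above $3/4$. In the far case, choosing the nearest orbit fails with probability at most $N!\,e^{-2N\log N}\le N^{-N}$. Sampling to polynomially many bits changes these bounds negligibly.

The far instances therefore have a constant-round interactive proof, and hence an Arthur–Merlin proof [GS86]. The consequence for NP-hardness follows from [BHZ87]. ∎

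### A.5. Proof of Theorem 4

*Statement 1.* Put

$$
Z=\|\hat{\mathbf\Theta}_0-\mathbf\Theta_0\|_1+\|\hat{\mathbf\Theta}_1-\mathbf\Theta_1\|_1 .
$$

Each sample mean has variance at most $1/(4n)$, so $\mathbb EZ\le n^{-1/2}$. The empirical and population values of $\mathsf D_1$ differ by at most $Z$. An error of either kind thus requires $Z\ge\varepsilon/2$. This has probability at most $2/(\varepsilon\sqrt n)\le1/3$.

*Statement 2.* Color the entries of both sample means using one uniformly shifted grid of width $\varepsilon/2$. Accept $H_0$ if the colored graphs are isomorphic.

Under $H_0$, let $\sigma$ be a true relabelling. It fails to preserve the colors with probability at most

$$
\frac2\varepsilon\sum_{i<j}\mathbb E\big|(\hat{\mathbf\Theta}_0-\hat{\mathbf\Theta}_1^\sigma)_{ij}\big|
\le\frac{N^2}{\varepsilon\sqrt n}\le\frac13 .
$$

Under $H_1$, acceptance implies $\mathsf D_1(\hat{\mathbf\Theta}_0,\hat{\mathbf\Theta}_1)<\varepsilon/2$. This forces $Z\ge\varepsilon/2$, which again has probability at most $1/3$.

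*The instances for statements 3 and 4.* Use the construction in the proof of Theorem 2, with a constant $c>\max\{10,\,19/\zeta,\,48/\delta\}$. Put $\lambda=\varepsilon P^{19}\le1$. For $\alpha\in\{0,1\}$, define the off-diagonal edge probabilities

$$
\mathbf\Theta_\alpha=\frac12+\frac{\lambda W_\alpha}{400T^3}\in\Big[\frac12,\frac56\Big].\tag{13}
$$

For a NO instance, Lemma 1, (10) and (12) give

$$
\mathsf D_1(\mathbf\Theta_0,\mathbf\Theta_1)\ge\frac{\lambda\,\mathsf M_1(W_0,W_1)}{1200T^3}\ge\lambda P^{-19}=\varepsilon .
$$

Thus any two graph laws with these means satisfy $H_1$.

For a YES instance, let $\sigma$ be the permutation of Lemma 3. Its only effect is to shift the phase of each vernier by $u_j/Q_r$. By (5),

$$
|u_j|/Q_r\le3/Q\le48P^4/N^2.\tag{14}
$$

We construct samplable laws $\nu_0,\nu_1$ with means (13) such that, in the YES case, $n$ samples from $\nu_1$ relabelled by $\sigma$ are within $o(1)$ in total variation of $n$ samples from $\nu_0$. The joint data are then within $o(1)$ of data generated under $H_0$.

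A successful test would therefore accept with probability at least $2/3-o(1)$ on YES instances, and at most $1/3$ on NO instances. Repetition would contradict Assumption 1. Sampling to finite precision adds only a negligible error.

*Statement 4.* Draw the edges independently with probabilities (13). By (14), corresponding probabilities differ by at most $C\lambda P^4/N^2$ after relabelling. The Kullback–Leibler divergence between the two $n$-samples is therefore at most

$$
CnN^2\,\frac{\lambda^2P^8}{N^4}=\frac{Cn\varepsilon^2P^{46}}{N^2}.
$$

If $n\varepsilon^2\le N^{2-\delta}$, this is at most $CN^{46/c-\delta}=o(1)$. Pinsker's inequality gives the required total variation bound.

*Statement 3.* For each sampled graph and each vernier, first draw an independent phase $\theta\in\mathbb R/\mathbb Z$ with density

$$
\psi(\theta)=1+\tfrac\lambda2\cos(2\pi\theta).
$$

Given the phases, draw edges independently according to (13), with one change. On each vernier, replace the term $-2\lambda\cos(2\pi\iota/Q_r)$ of $\lambda W_\alpha$ by

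$$
-8\cos\big(2\pi(\iota/Q_r+\theta)\big).
$$

The probabilities remain in $[0,1]$. The means are still (13), because

$$
\mathbb E\cos(2\pi(\varphi+\theta))=\tfrac\lambda4\cos(2\pi\varphi).
$$

In the YES case, the relabelled law $\nu_1$ is generated exactly as $\nu_0$, except that each phase is translated by $u_j/Q_r$. Since $\psi\ge1/2$ and $|\psi'|\le\pi\lambda$,

$$
\mathsf{KL}\big(\psi(\cdot-s)\,\|\,\psi\big)\le\int\frac{(\psi(\theta-s)-\psi(\theta))^2}{\psi(\theta)}\,d\theta\le2\pi^2\lambda^2s^2 .
$$

There are at most $P^2$ verniers. By (14) and the data processing inequality, the divergence between the two $n$-samples is at most

$$
CnP^2\,\frac{\lambda^2P^8}{N^4}=\frac{Cn\varepsilon^2P^{48}}{N^4}.
$$

If $n\varepsilon^2\le N^{4-\delta}$, this is at most $CN^{48/c-\delta}=o(1)$. Pinsker's inequality completes the proof. ∎
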